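\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{TheoremA}{Theorem}
\renewcommand{\theTheoremA}{\Alph{TheoremA}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\pch}{\mathcal{P}^{\mathrm{Ch}}}
\newcommand{\pp}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Oakley--Usher tori in the quadric threefold]{An elementary approach to the Oakley--Usher tori in the quadric threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

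\begin{abstract}
Brendel and Piccirilli proved that the Chekanov Oakley--Usher torus in the quadric $Q^3$ is not symplectomorphic to any lifted Vianna torus. They also computed the superpotential of the Oakley--Usher torus and showed that this torus and a Lagrangian sphere split-generate the monotone Fukaya category. We give short proofs of both theorems, in which every disk is studied in the standard complex structure. The Maslov two disks on the two tori are listed by factoring a Riemann map. The disks on an arbitrary lift are controlled by applying the maximum principle to linear functions.
\end{abstract}

\maketitle

\section{Introduction}

Brendel--Piccirilli~\cite{BP} recently proved two theorems about a pair of monotone Lagrangian tori in the three-dimensional quadric. The purpose of this note is to show that the geometric part of both theorems comes down to complex analysis in one variable.

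\subsection{Setup}\label{ssec:setup}
Let $Q^3=\{z_0^2+\dots+z_4^2=0\}\subset\C P^4$ carry the Fubini--Study form $\omega$ for which lines have area $2\pi$, and let $Q^2=Q^3\cap\{z_0=0\}$. The coordinates $\xi_j=-iz_j/z_0$ identify $Q^3\setminus Q^2$ with
\[
X=\{\xi\in\C^4 \mid \xi\cdot\xi=1\},
\]
where the dot product is complex bilinear. The real locus of $X$ is a Lagrangian sphere $\Sigma$. To compare with~\cite{BP}, identify $X$ with the open unit codisk bundle of $S^3$ by $\xi=(q-ip)/\sqrt{1-|p|^2}$.

The level set $|p|=2/3$ is
\[
H=\left\{\xi\in X \;\middle|\; |\xi|^2=\tfrac{13}{5}\right\}
=\left\{\tfrac{1}{\sqrt5}(3a+2ib)\;\middle|\; a,b\in\R^4\text{ orthonormal}\right\}.
\]
The geodesic flow acts on $H$ by multiplying $a+ib$ by $e^{it}$. Its orbits are the characteristics of $H$, and they are the fibres of the reduction map $H\to Q^2$ given by $[a+ib]$. The \emph{lift} of a Lagrangian in $Q^2$ is its preimage in $H$, see~\cite[\S2.4]{BP}. Conversely, a closed Lagrangian contained in $H$ is tangent to the characteristics and is therefore a lift.

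To describe the two tori, put
\[
f_1=\xi_1+i\xi_2,\quad g_1=\xi_1-i\xi_2,\quad f_2=\xi_3+i\xi_4,\quad g_2=\xi_3-i\xi_4,\quad w=f_1g_1=1-f_2g_2.
\]
The group $\T^2=\mathrm{SO}(2)\times \mathrm{SO}(2)$ acts on $Q^3$ by $(f_j,g_j)\mapsto(e^{it_j}f_j,e^{-it_j}g_j)$. In $X$, the zero level of its moment map is $\{|f_1|=|g_1|,\ |f_2|=|g_2|\}$. The function $w$ identifies the reduced space with $\C$ and maps $\Sigma$ onto $[0,1]$. Every smooth simple closed curve $C\subset\C\setminus\{0,1\}$ thus defines a Lagrangian torus
\[
L_C=\{|f_1|=|g_1|,\ |f_2|=|g_2|,\ w\in C\}.
\]
In these coordinates, the definitions of~\cite{OU,BP1,BP} read as follows.
\begin{enumerate}
\item The \emph{Oakley--Usher torus} $\cp$ is the intersection of the zero level with $H$. On the zero level we have $|\xi|^2=|w|+|1-w|$, so $\cp=L_C$ for an ellipse $C$ with foci $0$ and $1$.
\item The \emph{Chekanov Oakley--Usher torus} $\pch$ is $L_C$ for a curve $C$ which is contractible in $\C\setminus[0,1]$.
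\end{enumerate}
In both cases $C$ encloses reduced area $2\pi/3$, which makes $L_C$ monotone (Remark~\ref{rk:monotone}). Note that $\cp$ is a lift and is disjoint from $\Sigma$.

\subsection{Main results}
The first result contains \cite[Theorem A]{BP}. Its proof uses nothing about the Vianna tori~\cite{Via} and applies to all lifts at once.

\begin{TheoremA}\label{thm:A}
No symplectomorphism of $Q^3$ maps $\pch$ into $H$. In particular, none maps $\pch$ to $\cp$ or to the lift of a Vianna torus in $Q^2$.
\end{TheoremA}

The second result is \cite[Theorem B]{BP}. Here $\Lambda$ is the universal Novikov field over $\C$, with formal variable $T$.

\begin{TheoremA}\label{thm:B}
For a suitable spin structure on $\cp$ and a suitable basis of $\pi_1(\cp)$, the superpotential of $\cp$ on $(\Lambda^\times)^3$ is
\[
\mathscr W_\cp=T^{2\pi/3}\left(x_1+x_2+\frac{x_3}{x_1}+\frac{x_3}{x_2}+\frac1{x_3}\right).
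\]
It has exactly three critical points. The three corresponding local systems on $\cp$, together with the disjoint sphere $\Sigma$, split-generate the monotone Fukaya category of $Q^3$. In particular, $\cp$ is non-displaceable.
\end{TheoremA}

There are two ingredients. Proposition~\ref{prop:count} lists the Maslov two disks on every torus $L_C$, and it serves both theorems. Proposition~\ref{prop:lift} shows that the boundary of a Maslov two disk on a monotone lift is either a reversed fibre or lies in a fixed affine hyperplane of first homology. Three of the disks on $\pch$ are incompatible with this.

\subsection{Comparison to previous work}
In~\cite{BP}, Theorem~\ref{thm:A} is proved for $\cp$ and the lifted Vianna tori by means of the $\Psi$-invariant of Shelukhin--Tonkonog--Vianna~\cite{STV}. That invariant is computed on versal deformations, using a Gelfand--Cetlin fibration, probes and almost toric mutations. The superpotential of $\cp$ is obtained separately, from a toric degeneration and a theorem of Nishinou--Nohara--Ueda~\cite{NNU}.

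Recent work offers a second route to Theorem~\ref{thm:A}. The appendix of~\cite{BP}, joint with Chanda, describes both tori in the form $L_C$ and derives the potential of $\pch$ from that of $\cp$ by two wall-crossings. Diogo--Tonkonog--Vianna--Wu~\cite{DTVW} compute the potential of a monotone lift in great generality, by a neck-stretching argument going back to Biran--Khanevsky~\cite{BK}. One can then compare the two formulas. Proposition~\ref{prop:lift} is the small part of the lifting formula which is needed for this comparison, and its proof by the maximum principle is the main new point of this note.

Our proof of Theorem~\ref{thm:A} needs none of these tools. Its only input from the theory of pseudoholomorphic curves is the invariance of the Maslov two disk count, which was first used to distinguish tori by Eliashberg--Polterovich~\cite{EP}.

Several of the ideas below are borrowed. Classifying disks by projecting them along a conic fibration follows Auroux's treatment of the Clifford and Chekanov tori in $\C P^2$, see \cite[\S5]{Aur} and also~\cite{CS}. For the fibration $w$, the disks contained in $X$ were studied by Chan--Pomerleano--Ueda~\cite{CPU} and Abouzaid--Diogo~\cite{AD}, and compactifications were considered by Achig-Andrango~\cite{Ach}. The linear functions in Proposition~\ref{prop:lift} are suggested by pluripotential theory: up to a constant, the supremum of their log-moduli on $X$ is Lundin's extremal function~\cite{Lun} of the real ball. Finally, the short passage from the superpotential to split-generation is the one in~\cite{BP}, and we include it for completeness. The role of $\Sigma$ in it goes back to Smith~\cite{Smi}.

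\subsection{Outline and conventions}
Section~\ref{sec:exotic} contains the two propositions and the proof of Theorem~\ref{thm:A}. Section~\ref{sec:floer} deduces Theorem~\ref{thm:B}.

We write $D$ for the closed unit disk, with coordinate $\zeta=re^{i\theta}$. Disks are smooth up to the boundary. \emph{Holomorphic} refers to the standard complex structure $J_0$. Homology has integer coefficients.

\section{The Chekanov OU-torus is not a lift}\label{sec:exotic}

\subsection{Disk counts and areas}\label{ssec:counts}
Let $L\subset Q^3$ be a monotone Lagrangian torus with a spin structure. Since $c_1=3$ on a line, disks of Maslov index two have area $2\pi/3$. Fix a compatible almost complex structure $J$, a point $x\in L$ and a class $\gamma\in H_1(L)$. Consider the $J$-holomorphic disks $u$ of Maslov index two with $u(1)=x$ and $[\pp u]=\gamma$, modulo automorphisms of $D$ fixing $1$. We use the following standard fact, see~\cite{EP} and \cite[\S3]{Aur}.

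\begin{quote}
\emph{Whenever this set is cut out transversely, it is finite, and its signed count $n_\gamma$ does not depend on $J$ or $x$.}
\end{quote}

The empty set is cut out transversely. Hence if $n_\gamma\neq0$, then such a disk exists for \emph{every} compatible $J$. We write $W_L=\sum_\gamma n_\gamma y^\gamma$, so that the superpotential is $\mathscr W_L=T^{2\pi/3}W_L$.

On $X$, the form $\omega$ has the primitive
\[
\lambda=\frac{\Im(\bar\xi\cdot d\xi)}{1+|\xi|^2}=\frac{\Im(\bar z\cdot dz)}{|z|^2}-d\arg z_0 .
\]
Let $u$ be a disk in $Q^3$ with boundary in $X$, and let $k=u\cdot Q^2$. Lifting $u$ to $\C^5\setminus\{0\}$ and applying Stokes' theorem gives
\begin{equation}\label{eq:area}
\omega(u)=\int_{\pp u}\lambda+2\pi k .
\end{equation}
If $u$ is holomorphic, then $k\geqslant0$ is the number of zeros of $z_0$ along $u$.

\subsection{The disks on the two Oakley--Usher tori}
Orient $C$ counterclockwise. The diffeomorphism
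\[
(w,\arg f_1,\arg f_2)\colon L_C\longrightarrow C\times S^1\times S^1
\]
identifies $H_1(L_C)$ with $\Z^3$, and we denote the corresponding variables by $y_0,y_1,y_2$. It also gives a frame $(\tau,V_1,V_2)$ of $TL_C$, where $\tau$ is the unit tangent vector of $C$ and $V_1,V_2$ generate the $\T^2$-action. We use the spin structure defined by this frame. Let $I\subset\{1,2\}$ record which critical values of $w$ lie inside $C$: we have $1\in I$ if $C$ surrounds $0$, and $2\in I$ if $C$ surrounds $1$.

\begin{proposition}\label{prop:count}
If $L_C$ is monotone, then
\[
W_{L_C}=y_0\prod_{j\in I}(1+y_j)+\frac{1}{y_0^2y_1y_2}\prod_{j\notin I}(1+y_j)^2 .
\]
In particular,
\begin{equation}\label{eq:potentials}
W_\cp=y_0(1+y_1)(1+y_2)+\frac1{y_0^2y_1y_2},\qquad
W_{\pch}=y_0+\frac{(1+y_1)^2(1+y_2)^2}{y_0^2y_1y_2}.
\end{equation}
\end{proposition}

\begin{proof}
We list the holomorphic disks of Maslov index two with $u(1)=x$, for an arbitrary point $x\in L_C$.

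\smallskip\noindent
\textbf{Step 1: The Maslov index.} Consider
\[
\Omega=dw\wedge\frac{df_1}{f_1}\wedge\frac{df_2}{f_2}=dg_1\wedge df_1\wedge\frac{df_2}{f_2}.
\]
Up to sign, this is the residue form of the smooth hypersurface $X=\{f_1g_1+f_2g_2=1\}$, so it is holomorphic and nowhere zero on $X$. As $K_{Q^3}=\mathcal O(-3)$, it has a pole of order three along $Q^2$. The fields $V_1,V_2$ are holomorphic on all of $Q^3$, and
\begin{equation}\label{eq:Omega}
\Omega(\,\cdot\,,V_1,V_2)=-dw .
\end{equation}
Let $u$ be a disk with boundary on $L_C$, let $k=u\cdot Q^2$, and let $d$ be the degree of $w\circ u\colon\pp D\to C$. In a trivialization of $u^*TQ^3$, the form $\Omega$ has winding number $-3k$ along $\pp D$. By~\eqref{eq:Omega}, the function $\Omega(\tau,V_1,V_2)$ is minus the unit tangent vector of $C$, so it has winding number $d$. The determinant of the frame $(\tau,V_1,V_2)$ therefore winds $d+3k$ times, and the Maslov index is
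\begin{equation}\label{eq:maslov}
\mu(u)=2(d+3k).
\end{equation}

\smallskip\noindent
\textbf{Step 2: Projecting a disk.} Let $u$ be holomorphic with $\mu(u)=2$, so that $d=1-3k$. Since $w=-(z_1^2+z_2^2)/z_0^2$, the meromorphic function $h=w\circ u$ has $N\leqslant2k$ poles. By the argument principle, $h$ takes every value outside $C$ exactly $N$ times, and every value inside $C$ exactly $d+N$ times. Hence
\[
0\leqslant d+N\leqslant1-k,
\]
which leaves two cases.
\begin{itemize}
\item $k=0$ and $N=0$. Then $h$ maps $D$ with degree one onto the inside of $C$.
\item $k=1$ and $N=2$. Then $h$ maps $D$ with degree two onto the outside of $C$ in $\C\cup\{\infty\}$. It has a double pole at the point where $u$ meets $Q^2$.
\end{itemize}
Fix Riemann maps $\psi_{\rm in},\psi_{\rm out}$ from $D$ onto the inside and the outside of $C$, with $\psi_{\rm in}(1)=\psi_{\rm out}(1)=w(x)$ and $\psi_{\rm out}(0)=\infty$. As $C$ is smooth, they are diffeomorphisms up to the boundary. After a unique reparametrization of $u$ fixing $1$, we have
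\begin{equation}\label{eq:h}
h(\zeta)=\psi_{\rm in}(\zeta)\quad\text{if }k=0,\qquad
h(\zeta)=\psi_{\rm out}(\zeta^2)\quad\text{if }k=1 .
\end{equation}
In both cases $h'$ has no zeros on $D$. If $k=1$, it has a triple pole at the origin.

\smallskip\noindent
\textbf{Step 3: Recovering the disk.} Put $h_1=h$ and $h_2=1-h$. A disk over $h$ is the same as a pair of factorizations
\[
h_j=f_jg_j,\qquad |f_j|=|g_j|\text{ on }\pp D,\qquad j=1,2,
\]
where $f_j,g_j$ are holomorphic, apart from poles of order at most $k$ at the origin. These poles have order exactly $k$, since $h_j$ has a pole of order $2k$.

The zeros of $h_j$ are simple, so each of them is a zero of exactly one of $f_j,g_j$. Let $B_j'$ and $B_j''$ be the Blaschke products formed from the zeros of $f_j$ and of $g_j$. The function $f_jB_j''/(g_jB_j')$ has no zeros or poles and has modulus one on $\pp D$. It is thus a constant $c_j$ of modulus one, and
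\[
f_j^2=c_j\,h_j\,B_j'/B_j''.
\]
Conversely, distribute the zeros of $h_j$ between $B_j'$ and $B_j''$ in any way. The right-hand side then has only double zeros and poles, so it has a square root $f_j$, and $g_j=h_j/f_j$ completes a factorization as above. This determines $f_j$ up to a phase, and the phase is fixed by $u(1)=x$. Hence \emph{there is exactly one disk for each way of distributing the zeros of $h_1$ and $h_2$}. It has Maslov index two by~\eqref{eq:maslov}. If $f_j$ receives $m_j$ zeros, its boundary class is
\[
(1-3k,\;m_1-k,\;m_2-k).
\]
For $k=0$, the function $h_j$ has one zero if $j\in I$ and none otherwise. For $k=1$, it has two zeros if $j\notin I$ and none otherwise. This gives the stated formula, provided that every disk is cut out transversely and counts positively.

\smallskip\noindent
\textbf{Step 4: Transversality and signs.} By~\eqref{eq:Omega} we have $\Omega(u',V_1,V_2)=-h'$. Along $u$, the form $\Omega$ has no zeros and has the same pole as $h'$. Therefore $u'\wedge V_1\wedge V_2$ vanishes nowhere on $D$, and $(u',(-1)^kV_1,V_2)$ is a holomorphic frame of $u^*TQ^3$. Along $\pp D$, the bundle $u^*TL_C$ has the real frame
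\begin{equation}\label{eq:frame}
(\pp_\theta u,\,(-1)^kV_1,\,V_2),\qquad \pp_\theta u=i\zeta u'.
\end{equation}
The linearized problem at $u$ is thus the standard $\bar\pp$-operator on $\C^3$ with boundary condition $i\zeta\R\oplus\R\oplus\R$. This operator is surjective with kernel $\mathfrak{aut}(D)\oplus\R^2$, and evaluation at $1$ maps the kernel onto $T_xL_C$. This proves transversality.

The loop $h|_{\pp D}$ runs along $C$ with non-zero speed, forwards if $k=0$ and backwards if $k=1$. So the frame~\eqref{eq:frame} is homotopic to $((-1)^k\tau,(-1)^kV_1,V_2)$, and hence to $(\tau,V_1,V_2)$. Consequently the linearized problem, with its reparametrizations and its spin structure, is isomorphic to that of the disk $\zeta\mapsto(\zeta,1,1)$ on the product torus $(S^1)^3\subset\C^3$ with its translation-invariant framing. That disk counts $+1$, see~\cite{Cho,CO}.
\end{proof}

\begin{remark}\label{rk:monotone}
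The form $\lambda$ vanishes on the $\T^2$-orbits in $L_C$. So~\eqref{eq:area} becomes $\omega(u)=Ad+2\pi k$, where $A$ is the reduced area enclosed by $C$. Comparing with~\eqref{eq:maslov} shows that $L_C$ is monotone if and only if $A=2\pi/3$.
\end{remark}

\begin{remark}
For $|I|=1$, a monomial change of variables turns $W_{L_C}$ into the potential which Kim~\cite{Kim} found for the Gelfand--Zeitlin torus in $Q^3$.
\end{remark}

\subsection{The disks on a lift}
Consider the one-form $\alpha=a\cdot db$ on $H$. Its integral over a fibre is $2\pi$. Substituting $\xi=(3a+2ib)/\sqrt5$ and using $b\cdot da=-a\cdot db$, we find
\begin{equation}\label{eq:alpha}
\lambda|_H=\tfrac23\,\alpha .
\end{equation}
To every point $\eta=(3a+2ib)/\sqrt5$ of $H$ we associate the complex linear function
\[
\ell_\eta(\xi)=\tfrac1{\sqrt5}\,(a-ib)\cdot\xi .
\]
We write $e^{it}\cdot\eta$ for the circle action on $H$.

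\begin{lemma}\label{lem:support}
For every $\eta\in H$, the following hold.
\begin{enumerate}
\item We have $|\ell_\eta|\leqslant1$ on $H$. Moreover, a point $\eta'\in H$ satisfies $\ell_\eta(\eta')=e^{it}$ if and only if $\eta'=e^{it}\cdot\eta$.
\item We have $d\ell_\eta=i\alpha$ on $T_\eta H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eta'=(3a'+2ib')/\sqrt5$ in $H$ we have
\[
\Re\ell_\eta(\eta')=\tfrac15(3\,a\cdot a'+2\,b\cdot b')\leqslant1,
\]
with equality if and only if $\eta'=\eta$. Applying this to $\ell_{e^{it}\cdot\eta}=e^{-it}\ell_\eta$ for all $t$ gives~(1). For~(2), compute $\frac15(a-ib)\cdot(3\,da+2i\,db)=i\,a\cdot db$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $u$ be a holomorphic disk in $Q^3$ of area $2\pi/3$ with boundary in $H$. Then either $\int_{\pp u}\alpha=\pi$, or $\pp u$ runs once backwards around a fibre, in which case $\int_{\pp u}\alpha=-2\pi$.
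\end{proposition}

\begin{proof}
Let $k=u\cdot Q^2$. By~\eqref{eq:area} and~\eqref{eq:alpha}, we have $\int_{\pp u}\alpha=\pi(1-3k)$. If $k=0$, we are done. Assume $k\geqslant1$, and let $B$ be the Blaschke product of degree $k$ whose zeros are those of $z_0$ along $u$. Define a continuous function on $\pp D$ by
\[
\rho=\alpha(\pp_\theta u)+\pp_\theta\arg B .
\]
Its integral is
\begin{equation}\label{eq:rho}
\int_{\pp D}\rho\,d\theta=\pi(1-3k)+2\pi k=\pi(1-k)\leqslant0 .
\end{equation}

Fix $\zeta_0\in\pp D$ and put $\eta=u(\zeta_0)$. The function $G=B\cdot(\ell_\eta\circ u)$ is holomorphic on all of $D$. By Lemma~\ref{lem:support}(1) and the maximum principle, $|G|\leqslant1$ on $D$, while $|G(\zeta_0)|=1$. Lemma~\ref{lem:support}(2) and the Cauchy--Riemann equations now give
\[
\rho(\zeta_0)=\pp_\theta\arg G(\zeta_0)=\pp_r\log|G|(\zeta_0)\geqslant0 .
\]
By Hopf's boundary lemma, equality holds only if $G$ is constant.

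Since $\zeta_0$ was arbitrary, \eqref{eq:rho} forces $k=1$ and $\rho\equiv0$. Thus $G$ is a constant of modulus one, and $\ell_\eta\circ u=G/B$ maps $\pp D$ to the unit circle with degree $-1$. By Lemma~\ref{lem:support}(1), the loop $\pp u$ runs once backwards around the fibre through $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that a symplectomorphism $\phi$ maps $\pch$ onto a torus $K\subset H$. By~\eqref{eq:potentials}, the three classes
\[
\gamma_0=(1,0,0),\qquad\gamma_+=(-2,1,1),\qquad\gamma_-=(-2,-1,-1)
\]
in $H_1(\pch)$ have disk count one. Applying \S\ref{ssec:counts} to $J=\phi^*J_0$, we see that each of $\phi_*\gamma_0$, $\phi_*\gamma_+$, $\phi_*\gamma_-$ is the boundary class of a holomorphic disk on $K$ of area $2\pi/3$.

The form $\alpha$ is closed on $K$, by~\eqref{eq:alpha} and because $K$ is Lagrangian. By Proposition~\ref{prop:lift}, its periods $s_0,s_+,s_-$ on these three classes lie in $\{\pi,-2\pi\}$. The relation $4\gamma_0+\gamma_++\gamma_-=0$ gives $4s_0+s_++s_-=0$, and the only solution is $s_0=\pi$, $s_+=s_-=-2\pi$. By Proposition~\ref{prop:lift} again, both $\phi_*\gamma_+$ and $\phi_*\gamma_-$ are represented by reversed fibres. Since $K$ is a connected lift, all its fibres are homologous in $K$. Hence $\gamma_+=\gamma_-$, a contradiction.
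\end{proof}

\section{Floer theory of the OU-torus}\label{sec:floer}

\subsection{The superpotential and non-displaceability}
The classes $(1,0,0)$, $(1,1,0)$, $(2,1,1)$ form a basis of $\pi_1(\cp)=\Z^3$. The associated variables are
\[
x_1=y_0,\qquad x_2=y_0y_1,\qquad x_3=y_0^2y_1y_2 .
\]
Substituting them into~\eqref{eq:potentials} gives the formula for $\mathscr W_\cp$ in Theorem~\ref{thm:B}.

The critical points are easiest to find in the variables $y_j$. With $m=(y_0^2y_1y_2)^{-1}\neq0$, the equations $y_j\pp_{y_j}W_\cp=0$ read
\[
y_0(1+y_1)(1+y_2)=2m,\qquad y_0y_1(1+y_2)=m,\qquad y_0y_2(1+y_1)=m .
\]
Dividing the first equation by each of the others gives $y_1=y_2=1$, and then $y_0^3=\frac12$. So there are exactly three critical points. Their critical values $6y_0T^{2\pi/3}$ are the three cube roots of $108\,T^{2\pi}$.

If $\chi$ is a critical point of the superpotential of a monotone torus $L$, then the Floer cohomology of $(L,\chi)$ is isomorphic to $H^*(L;\Lambda)$, see \cite[Proposition~3.3.1]{BC}. The three critical local systems on $\cp$ are therefore non-zero objects of the monotone Fukaya category, and $\cp$ is non-displaceable.

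\subsection{Split-generation}
The monotone Fukaya category is the direct sum of categories $\mathcal F(Q^3)_v$, where $v\in\Lambda$ is the value of the superpotential on an object. We use two general results of Sheridan \cite[Corollaries~1.5 and~1.12]{She}; for Novikov coefficients, see \cite[Remark~1.1]{She}.
\begin{enumerate}
\item The summand $\mathcal F(Q^3)_v$ is trivial unless $v$ is an eigenvalue of quantum multiplication by $c_1$.
\item If the generalized $v$-eigenspace has rank one, then every object of $\mathcal F(Q^3)_v$ with non-zero Floer cohomology split-generates this summand.
\end{enumerate}

\begin{proof}[End of the proof of Theorem~\ref{thm:B}]
By~\cite{Bea}, we have $QH^*(Q^3)=\Lambda[P]/(P^4-4T^{2\pi}P)$, where $P$ is the hyperplane class. Multiplication by $c_1=3P$ thus has four simple eigenvalues, namely $0$ and the cube roots of $108\,T^{2\pi}$. By~(2), the three critical local systems on $\cp$ split-generate the three summands with $v\neq0$.

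The sphere $\Sigma$ is simply connected, so it is monotone with minimal Maslov number $6$. It bounds no disks of Maslov index two and hence lies in $\mathcal F(Q^3)_0$. Oh's spectral sequence~\cite{Oh} runs from $H^*(\Sigma;\Lambda)$ to the Floer cohomology of $\Sigma$, and its differentials lower the degree by $6j-1$ for $j\geqslant1$. They all vanish because $\dim\Sigma=3$. So $\Sigma$ is a non-zero object, and it split-generates $\mathcal F(Q^3)_0$ by~(2). By~(1), there are no other non-trivial summands.
\end{proof}

\end{document}
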